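\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Points in a pentagon and $\Hom(C_5,K_n)$]
{Points in a pentagon\\ and the Stiefel manifolds $\Hom(C_5,K_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Schultz's theorem, conjectured by
Csorba, that $\Hom(C_5,K_{n+2})$ is homeomorphic to the Stiefel
manifold of orthonormal $2$-frames in $\R^{n+1}$.  The homeomorphism is
explicit, and its bijectivity comes down to one inequality and the
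intermediate value theorem.

The map respects a reflection of $C_5$ and all permutations of the
colours, so the equivariant form of the conjecture, first proved by
Dover and \"Ozayd\i n, follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Topological bounds for chromatic numbers go back to Lov\'asz
\cite{lovasz}.  Many of them can be expressed through the complexes
$\Hom(G,H)$ of \cite{bk1}, and the complexes $\Hom(C_{2r+1},K_{n+2})$
of colourings of odd cycles are at the centre of Babson and Kozlov's
proof of the Lov\'asz conjecture \cite{bk2}.  For the $5$-cycle they
are manifolds \cite{csorba-lutz}.  Csorba \cite[Conj.~4.8]{csorba}
predicted which manifolds they are, and Schultz \cite{schultz}
confirmed the prediction.  The purpose of this note is a simpler proof
of that result.

\begin{mainthm}
For every $n\ge0$ the complex $\Hom(C_5,K_{n+2})$ is homeomorphic to
\[
V=\{(u,v)\in\Sph^n\times\Sph^n:\langle u,v\rangle=0\}.
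\]
\end{mainthm}

The cases $n\le3$ were treated by Csorba and Lutz \cite{csorba-lutz}.
We know of two proofs for general $n$.  Schultz passes to a smaller
complex inside $\Sph^n\times\Sph^n$ and shows, by computing links, that
it bounds a regular neighbourhood of a combinatorial substitute for the
diagonal.  He moves this substitute to the diagonal by an ambient
isotopy, with Zeeman's unknotting theorem for $n\ge3$ and separate
arguments for $n=1,2$, and concludes by the uniqueness of regular
neighbourhoods.  Dover and \"Ozayd\i n \cite{dover-ozaydin} use another
small model, discrete Morse theory and an equivariant theory of regular
neighbourhoods.  They obtain a homeomorphism that takes a reflection of
$C_5$ to the involution $(u,v)\mapsto(u,-v)$, as Csorba had also
conjectured.

The proof below uses none of this machinery and treats all $n$ at once.
It has two steps.  In Section~\ref{sec:model} we identify
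$\Hom(C_5,K_{n+2})$ with the space of $n+2$ labelled points in a
pentagon that touch all five sides.  For the pentagon we take a square
with one corner cut off.  The four sides of the square then say that
the configuration is a point of $\Sph^n\times\Sph^n$, and the fifth
side says that this point lies on a level set of a simple function.  In
Section~\ref{sec:diag} we show that this level set is met exactly once
when two antipodal points move towards each other along a great circle
at equal speed.  Such motions are parametrised by $V$, and the Theorem
follows in Section~\ref{sec:C5}, where we also read off the symmetries.

The first step owes much to the earlier proofs.  Describing a colouring
colour by colour, and applying one homeomorphism of a disk to each
colour, is Schultz's idea \cite[Lemma~3.5]{schultz}; we prove the
instance that we need from scratch.  Both earlier proofs place the
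complex in $\Sph^n\times\Sph^n$, and our two spheres, which come from
two disjoint edges of $C_5$, correspond to those of
\cite{dover-ozaydin}.  What we add is the convex shape of the disk and
the inequality of Lemma~\ref{lem:ineq} that this shape makes possible.

\section{Preliminaries}

\subsection{The complex}
We fix $n\ge0$ and put $m=n+2$.  The vertices $i=1,\dots,5$ of $C_5$
are read modulo $5$, with $i$ adjacent to $i\pm1$.  The vertices
$c=1,\dots,m$ of $K_m$ are called colours.

\begin{defn}
$\Hom(C_5,K_m)$ is the subcomplex of $(\Delta^{m-1})^5$ formed by the
products $\sigma_1\times\dots\times\sigma_5$ of non-empty faces with
$\sigma_i\cap\sigma_{i+1}=\emptyset$ for all $i$.
\end{defn}

In barycentric coordinates, a point of this complex is a non-negative
$5\times m$ matrix $(a_{ic})$ with row sums $1$ and
$a_{ic}\,a_{i+1,c}=0$ for all $i,c$.  Dividing each row by its maximum
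preserves the positions of the zeros, and is undone by dividing each
row by its sum.  Hence
\begin{equation}\label{eq:matrices}
\Hom(C_5,K_m)\cong
\Bigl\{a\in[0,1]^{5\times m}:
 a_{ic}\,a_{i+1,c}=0\text{ for all $i,c$},\
 \max_c a_{ic}=1\text{ for all $i$}\Bigr\}.
\end{equation}

\subsection{The sphere}
For $x\in\R^m$ let $\min x$ and $\max x$ be its smallest and largest
coordinate.  Real numbers are identified with constant vectors.  For
non-constant $x$ we put
\[
\hat x=\frac{x-\min x}{\max x-\min x}.
\]
This vector does not change when $x$ is multiplied by a positive number
or a constant is added to it.  We take $\Sph^n$ to be the Euclidean
unit sphere of the hyperplane $\sum_c x_c=0$ in $\R^m$.  Then
$x\mapsto\hat x$ is a homeomorphism
\begin{equation}\label{eq:sphere}
\Sph^n\cong\{s\in\R^m:\min s=0,\ \max s=1\};
\end{equation}
its inverse subtracts the mean of the coordinates and scales the result
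to length $1$.

\begin{defn}
For non-constant $x,y\in\R^m$ let $F(x,y)=\min(\hat x+\hat y)$.
\end{defn}

The function $F$ is continuous.  We have $F(x,x)=0$, and $F(x,-x)=1$
because $\widehat{-x}=1-\hat x$.

\section{Colourings as points in a pentagon}\label{sec:model}

The columns of the matrices in \eqref{eq:matrices} lie in the set
\[
Q=\{q\in[0,1]^5:q_iq_{i+1}=0\text{ for all $i$}\}.
\]
Let $Q_i=\{q\in Q:q_i=1\}$.  We compare $Q$ with the pentagon
\[
P=\{(s,t)\in[0,1]^2:s+t\ge\tfrac12\},
\]
whose closed sides are labelled $P_1,P_3,P_5,P_2,P_4$, in cyclic order,
as in Figure~\ref{fig:P}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.6]
\draw[dotted] (0,.5)--(0,0)--(.5,0);
\draw[thick] (0,1)--(0,.5)--(.5,0)--(1,0)--(1,1)--cycle;
\node[left] at (0,.75) {$P_1\colon s=0$};
\node[left] at (-.02,.22) {$P_3\colon s+t=\frac12$};
\draw[->] (-.02,.22)--(.24,.22);
\node[below] at (.75,0) {$P_5\colon t=0$};
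\node[right] at (1,.5) {$P_2\colon s=1$};
\node[above] at (.5,1) {$P_4\colon t=1$};
\fill (.5,.5) circle (.012);
\node[right] at (.5,.5) {$o$};
\end{tikzpicture}
\caption{The pentagon $P$ and the point $o=(\frac12,\frac12)$.}
\label{fig:P}
\end{figure}

\begin{lem}\label{lem:disk}
There is a homeomorphism $h\colon Q\to P$ with $h(Q_i)=P_i$ for all $i$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_5$ be the standard basis of $\R^5$.  At a point of
$Q_i$ the coordinates $q_{i\pm1}$ vanish, and so does at least one of
$q_{i+2}$ and $q_{i-2}$, since $i+2$ and $i-2$ are adjacent.  Thus
$Q_i$ is the arc made of the two segments from $e_i$ to
$e_i+e_{i\pm2}$.  It is disjoint from $Q_{i\pm1}$ and meets $Q_{i\pm2}$
only in $e_i+e_{i\pm2}$.  So $Q_1,Q_3,Q_5,Q_2,Q_4$, in this order, form
a simple closed curve $\Gamma$.

Send $e_i$ to the midpoint of $P_i$ and $e_i+e_{i+2}$ to the corner
$P_i\cap P_{i+2}$, and extend affinely over the ten segments.  This is
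a homeomorphism $h\colon\Gamma\to\partial P$ with $h(Q_i)=P_i$.  Each
non-zero point of $Q$ is $\lambda q$ for unique $0<\lambda\le1$ and
$q\in\Gamma$, with $\lambda$ its largest coordinate.  So $Q$ is the
cone over $\Gamma$ with apex $0$, while $P$ is the cone over
$\partial P$ with apex $o$, and we extend $h$ by
$h(\lambda q)=(1-\lambda)o+\lambda h(q)$ for $0\le\lambda\le1$.
\end{proof}

\begin{prop}\label{prop:model}
$\Hom(C_5,K_m)$ is homeomorphic to
\[
M=\{(x,y)\in\Sph^n\times\Sph^n:F(x,y)=\tfrac12\}.
\]
\end{prop}

\begin{proof}
Read by columns, the right hand side of \eqref{eq:matrices} is the
space of $m$-tuples of points of $Q$ with at least one point in each
$Q_i$.  Applying $h$ to every column identifies it with the space of
$m$-tuples of points $(s_c,t_c)$ of $P$ with at least one point on each
side.  For the vectors $s,t\in\R^m$ this condition reads
\[
\min s=\min t=0,\qquad \max s=\max t=1,\qquad \min(s+t)=\tfrac12.
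\]
Now write $s=\hat x$ and $t=\hat y$ by \eqref{eq:sphere}.
\end{proof}

\section{Moving towards the diagonal}\label{sec:diag}

The function $F$ decreases when both arguments are moved towards
$\hat x+\hat y$.

\begin{lem}\label{lem:ineq}
Let $x,y\in\R^m$ be non-constant with $0<F(x,y)<1$.  Put $r=F(x,y)$ and
$z=\hat x+\hat y-r$.  Then for all $\lambda,\mu>0$ the vectors
$\hat x+\lambda z$ and $\hat y+\mu z$ are non-constant, and
\[
F(\hat x+\lambda z,\ \hat y+\mu z)<r.
\]
\end{lem}

\begin{proof}
By the definition of $r$ we have $z\ge0$, and $z_c=0$ for some colour
$c$.  Let $w=\hat x+\lambda z$.  Then $w\ge0$ and $w_c=\hat x_c\le1$.
At a colour where $\hat x$ equals $1$, the value of $z$ is at least
$1-r$, so $\max w\ge1+\lambda(1-r)>1$.  Hence $w$ is non-constant, and
since $0\le\min w\le w_c\le\max w$,
\[
\hat w_c=\frac{w_c-\min w}{\max w-\min w}
\le\frac{w_c}{\max w}
\le\frac{\hat x_c}{1+\lambda(1-r)}.
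\]
The same argument applies to $\hat y+\mu z$.  Adding the two estimates
and using $\hat x_c+\hat y_c=r>0$, we obtain
\[
F(\hat x+\lambda z,\ \hat y+\mu z)
\le\frac{\hat x_c}{1+\lambda(1-r)}+\frac{\hat y_c}{1+\mu(1-r)}<r.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:once}
Let $(u,v)\in V$ and $x_\theta=u\cos\theta+v\sin\theta$.  There is
exactly one $\theta\in(0,\frac\pi2)$ with $(x_\theta,x_{-\theta})\in M$.
\end{prop}

\begin{proof}
The function $f(\theta)=F(x_\theta,x_{-\theta})$ is continuous on
$[0,\frac\pi2]$, with $f(0)=F(u,u)=0$ and $f(\frac\pi2)=F(v,-v)=1$.  It
therefore takes the value $\frac12$ in the open interval.  For
uniqueness we first show:
\begin{equation}\label{eq:local}
\text{if $0<f(\theta)<1$, then $f(\theta')<f(\theta)$ for all
$\theta'<\theta$ close enough to $\theta$.}
\end{equation}
Here $0<\theta<\frac\pi2$.  Let $z$ be the vector of
Lemma~\ref{lem:ineq} for the pair $(x_\theta,x_{-\theta})$.  Up to an
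additive constant it is a combination of $x_\theta$ and $x_{-\theta}$
with positive coefficients, hence a positive multiple of $x_\eta$ for
some $\eta$ with $|\eta|<\theta$.  Let $|\eta|<\theta'<\theta$.  Then
\[
-\theta<-\theta'<\eta<\theta'<\theta,
\]
and these angles lie in an interval of length less than $\pi$.  So
$x_{\theta'}$ is a positive combination of $x_\theta$ and $x_\eta$, and
$x_{-\theta'}$ is one of $x_{-\theta}$ and $x_\eta$.  Up to positive
factors and additive constants, which do not affect $F$, these two
vectors are therefore $\hat x_\theta+\lambda z$ and
$\hat x_{-\theta}+\mu z$ with $\lambda,\mu>0$.  Lemma~\ref{lem:ineq}
gives \eqref{eq:local}.

Now suppose that $f(\theta_1)=f(\theta_2)=\frac12$ with
$\theta_1<\theta_2$.  By \eqref{eq:local} at $\theta_2$ and continuity,
$f$ takes some value $r\in(0,\frac12)$ on $[\theta_1,\theta_2]$.  Let
$\theta$ be the first point of this interval where it does so.  Then
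$\theta>\theta_1$ and $f>r$ on $[\theta_1,\theta)$, which contradicts
\eqref{eq:local} at $\theta$.
\end{proof}

\section{$\Hom(C_5,K_{n+2})$}\label{sec:C5}

\begin{thm}\label{thm:main}
For every $n\ge0$ the complex $\Hom(C_5,K_{n+2})$ is homeomorphic to
the Stiefel manifold
$V=\{(u,v)\in\Sph^n\times\Sph^n:\langle u,v\rangle=0\}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:model} it suffices to show $M\cong V$.  If
$(x,y)\in M$, then $x\ne\pm y$, because $F(x,x)=0$ and $F(x,-x)=1$.
Thus $x+y$ and $x-y$ are non-zero and orthogonal, and we have a
continuous map
\[
\Phi\colon M\to V,\qquad
\Phi(x,y)=\left(\frac{x+y}{\|x+y\|},\ \frac{x-y}{\|x-y\|}\right).
\]
Since $\|x+y\|^2+\|x-y\|^2=4$, the equation $\Phi(x,y)=(u,v)$ holds if
and only if
\[
x=u\cos\theta+v\sin\theta,\qquad y=u\cos\theta-v\sin\theta
\]
for some $\theta\in(0,\frac\pi2)$.  By Proposition~\ref{prop:once},
every $(u,v)\in V$ has exactly one preimage.  So $\Phi$ is a continuous
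bijection from a compact space to a Hausdorff space, and hence a
homeomorphism.
\end{proof}

\subsection{Involutions}
No further construction is needed for the equivariant theorem of
\cite{dover-ozaydin}, and the symmetries of $K_{n+2}$ can be included.
The symmetric group $S_{n+2}$ acts on $\Hom(C_5,K_{n+2})$ by permuting
the colours, and on $V\subset\R^{n+2}\times\R^{n+2}$ by permuting the
coordinates of both vectors.

\begin{thm}
Let $\rho$ be a reflection of $C_5$.  There is an $S_{n+2}$-equivariant
homeomorphism $\Hom(C_5,K_{n+2})\to V$ that takes the involution
induced by $\rho$ to $(u,v)\mapsto(u,-v)$.
\end{thm}

\begin{proof}
Each of our maps commutes with permutations of the colours.  All
reflections are conjugate under rotations of $C_5$, so we may assume
that $\rho(i)=6-i$.  The map $(s,t)\mapsto(t,s)$ is affine, fixes $o$
and carries $P_i$ to $P_{\rho(i)}$.  By its construction, $h$ therefore
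takes the action of $\rho$ on $Q$ to this map.  Consequently $\rho$
acts on $M$ by $(x,y)\mapsto(y,x)$, and $\Phi(x,y)=(u,v)$ implies
$\Phi(y,x)=(u,-v)$.
\end{proof}

\begin{rem}
In \cite{csorba-lutz} the conjecture is stated in the piecewise linear
category.  Our homeomorphism is semialgebraic, since $h$ is piecewise
affine and the other maps are built from arithmetic operations, square
roots, minima and maxima.  Shiota and Yokoi \cite{shiota-yokoi} proved
that semialgebraically homeomorphic compact polyhedra are piecewise
linearly homeomorphic.  Hence $\Hom(C_5,K_{n+2})$ is piecewise linearly
homeomorphic to every semialgebraic triangulation of $V$.  Their
theorem is used only in this remark.
\end{rem}

\end{document}
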